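\documentclass[aps,prd,onecolumn,amsmath,amssymb]{revtex4-2}
\usepackage{amsthm,bm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eps}{\epsilon}
\newcommand{\D}{\mathcal D}
\newcommand{\X}{\mathcal X}
\newcommand{\Ham}{\mathcal H}

\begin{document}

\title{Towards Realistic Detector Responses of Taiji: Solar Gravity and Orbital Motion through Third Order in the Spacecraft Velocity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The mock data of Taiji Data Challenge II follow numerical orbits, but their gravitational wave signals are projected onto the laser links with a formula derived for test masses at rest in flat spacetime. The best available refinement is of first order in the spacecraft velocity $v$ and omits the coupling of the wave to the Sun. This paper derives the single-link response through third order in $v$, for test masses falling freely around a point mass. It includes the scattering of the wave, the tidal reaction of the orbits and the perturbation of the clocks. No expansion is made in the ratio of the armlength or orbital radius to the wavelength. The result is one regular integral along the link plus explicit endpoint terms. We also prove a sharp bound on the first-order correction. It limits the associated mismatch at $0.1$ mHz to about $10^{-6}$ for Taiji and $3\times10^{-7}$ for LISA, in contrast to a recently reported value of order $10^{-4}$. The new higher-order terms are of relative size $10^{-6}$ or less at millihertz frequencies for Taiji. They become comparable to the first-order term at the top of its band, and exceed it at the bottom of TianQin's band.
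\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

Ground-based interferometers now record compact binary mergers routinely~\cite{gwtc}, and pulsar timing arrays have found evidence for a nanohertz gravitational wave (GW) background~\cite{pta}. The millihertz band between them is the target of LISA~\cite{lisa}, Taiji~\cite{taiji} and TianQin~\cite{tianqin}. The loudest sources in this band will have signal-to-noise ratios (SNRs) of thousands, so a template error of a few parts in $10^4$ can rival the noise~\cite{lindblom}. This applies to the detector response as much as to the waveform.

Du \emph{et al.}~\cite{tdc} addressed this requirement in Taiji Data Challenge II (TDC II) and its simulator \texttt{Triangle}. They showed that an idealized orbit can bias the parameters of a loud binary by more than $3\sigma$, and generated their signals on a numerical orbit. Their response formalism is the standard one~\cite{katz}, in which the Estabrook--Wahlquist formula~\cite{ew} is evaluated at the moving spacecraft positions. The same formula underlies recent fast implementations~\cite{fly}.

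Van der Steen \emph{et al.}~\cite{vds} subsequently derived the correction of first order in the velocity, and found residual SNRs of up to about 2. They estimated the coupling of the wave to the solar field and then dropped it. Speri \emph{et al.}~\cite{speri} reported that velocity terms grow towards low frequencies, with mismatches of order $10^{-4}$ at $0.1$ mHz. To our knowledge, the complete response has not been computed beyond first order.

Here we compute the next two orders (Theorem~\ref{thm:main}). We also bound the first-order term at all frequencies (Corollaries~\ref{cor:bound} and~\ref{cor:mm}), and find that the reported low-frequency mismatch cannot be a physical effect of the velocity.

Several ingredients are classical. Scattering of a GW by a point mass at first order in the mass goes back to Westervelt and Peters~\cite{westervelt,peters}. Proposition~\ref{prop:wave} solves this old problem in a form suited to our purpose, and we verify it directly. The test masses are treated with standard canonical perturbation theory~\cite{hori}, and the light with the time-transfer method~\cite{ttf}. The new content is the resulting response and the bounds. The work is entirely analytic, and the numbers we give are evaluations of the formulas.

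Section~\ref{sec:2} defines the model and the observable. Section~\ref{sec:3} describes the obstacles and the related work. Section~\ref{sec:4} derives the response, Section~\ref{sec:5} gives the error budget for simulations, and Section~\ref{sec:6} concludes. The Appendix tests the result against three independent limits.

\section{Basic Setup \& Single-Link Observable}\label{sec:2}

\subsection{Baseline model}

We set $G=c=1$, write $B(a,b)=B_{ij}a_ib_j$, and work to first order in the GW amplitude. Taiji has armlength $L\simeq10$ s and orbital radius $R\simeq499$ s, and the solar mass is $M=4.93\times10^{-6}$ s.

\textbf{$\bullet$ Incident wave}: A transverse-traceless (TT) plane wave $h_{ij}(\zeta)$, with $\zeta=t-k\cdot x$, travels along the unit vector $k$. It is any absolutely convergent superposition of components $\propto e^{-i\omega\zeta}$, with $|\omega|$ in a fixed band bounded away from zero and infinity. For one component we write $|h|^2=|h_+|^2+|h_\times|^2$ and take $\omega>0$. The symbol $B^{[m]}$ denotes the $m$th time antiderivative at fixed $x$, which multiplies each component by $(i/\omega)^m$.

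\textbf{$\bullet$ Spacetime}: The central body is a nonrotating point mass at the origin of isotropic coordinates. With $r=|x|$ and $\hat r=x/r$, define
\begin{equation}
U=M/r,\qquad a_i=\partial_iU,\qquad T_{ij}=\partial_i\partial_jU .
\end{equation}
The metric is
\begin{equation}\label{eq:metric}
ds^2=-N^2dt^2+A^2(\delta_{ij}+h_{ij}+\gamma_{ij})\,dx^idx^j .
\end{equation}
Here $N=1-U+O(U^2)$ and $A=1+U+O(U^2)$ are the Schwarzschild functions, and $\gamma=O(Mh)$ is to be found.

\textbf{$\bullet$ Test masses (TMs)}: Put $\eps=(M/R)^{1/2}$ and $\Omega=\eps/R$. For Taiji, $\eps\simeq10^{-4}$ and $\Omega\simeq2\times10^{-7}\,{\rm s}^{-1}$. The emitter $e$ and receiver $r$ follow bound geodesics with speeds $O(\eps)$ and relative velocity $O(\Omega L)$. They, and the light between them, stay at radii comparable to $R$. The armlength may be small or comparable to $R$.

\textbf{$\bullet$ Order counting}: We expand in $\eps$ with $R$ and the band fixed, over a fixed number of orbital periods. Thus $v$ and $\Omega/\omega$ are of first order, while $U$, $M\omega$ and $\gamma$ are of second order. The $O(M^2h)$ part of the wave is of fourth order and is dropped. Planets, the structure of the Sun and nongravitational forces are outside the model.

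\subsection{The single-link observable}

Light received at proper time $\tau_r$ left the emitter at proper time $\tau_e(\tau_r)$. The ratio of received to emitted frequency is $d\tau_e/d\tau_r$. We define the GW-induced delay and frequency shift by
\begin{equation}\label{eq:obs}
\tau_e\to\tau_e-\D\quad\text{at fixed }\tau_r,\qquad y=-\frac{d\D}{d\tau_r}.
\end{equation}
Both are gauge invariant. The shift $y$ is the GW part of the single-link data $\eta_{ij}$ of TDC II, from which every time-delay interferometry (TDI) channel is built.

Below, $n$ is the Euclidean unit tangent of the unperturbed light ray, $\mu=k\cdot n$, and $v=dx/dt$. For any quantity, $\Delta B=B_r-B_e$ is its value at the reception event minus its value at the emission event. The standard response is
\begin{equation}\label{eq:y0}
y_0=-\frac{(\Delta h)(n,n)}{2(1-\mu)} .
\end{equation}

\section{Challenges in Response Modeling}\label{sec:3}

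\subsection{The challenge of solar gravity}

Since $v^2\sim U$, a special-relativistic calculation cannot be continued consistently beyond first order. Adding a plane wave to the solar metric is not enough either, because the sum violates Einstein's equations at order $Mh$.

Existing treatments cover particular regimes. Studies of orbital resonance use a Newtonian tidal force~\cite{mashhoon,foster,geo}, which requires $\omega R\ll1$. Studies of solar diffraction use a scalar amplification factor~\cite{diffraction}, which requires $\omega R\gg1$. Koop and Finn~\cite{koop} gave an exact expression for the Doppler signal in terms of the curvature, and extracted its leading high-frequency term. Taiji spans $0.3\lesssim\omega R\lesssim3\times10^3$. We therefore need the full tensor field at finite distance, together with its effect on the TMs and their clocks.

\subsection{The ``low-frequency'' issue}\label{sec:3b}

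The signal~\eqref{eq:y0} is of size $\omega Lh$ at long wavelengths, whereas individual velocity terms are of size $vh$. Unless they cancel, the relative correction is $v/(\omega L)$, which is about $2\times10^{-2}$ at $0.1$ mHz.

The kernel printed as Eq.~(13) of Ref.~\cite{speri} lacks this cancellation. For a common velocity $V$ of the two spacecraft, it reads
\begin{equation}\label{eq:speri}
\frac{(1-k\cdot V+n\cdot V)\,h_e(n,n)-(1-k\cdot V-n\cdot V)\,h_r(n,n)}{2(1-\mu)}
\;\xrightarrow{\ \omega\to0\ }\;\frac{n\cdot V}{1-\mu}\,h(n,n).
\end{equation}
However, a constant $h$ is flat spacetime in rescaled coordinates. Two bodies with the same velocity are then mutually at rest, and the shift must vanish. A reliable expansion must keep such cancellations at every order, including in its remainder.

\section{The Third-Order Response}\label{sec:4}

\subsection{The wave in the solar field}

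Let $u=r-k\cdot x\ge0$, and define
\begin{equation}\label{eq:Q}
Q_{ij}=M\left[\ln\frac uR\;h^{[1]}_{ij}(\zeta)+\int_u^\infty h^{[1]}_{ij}(\zeta-s)\,\frac{ds}{s}\right],
\qquad Z_i=\partial_jQ_{ij},\qquad \Sigma=\partial_iZ_i .
\end{equation}
Another scale in the logarithm would only shift the origin of time.

\begin{proposition}\label{prop:wave}
The metric~\eqref{eq:metric} solves the vacuum Einstein equations at order $Mh$, for all $r>0$, with
\begin{equation}\label{eq:gamma}
\gamma_{ij}=2\ddot Q_{ij}-2(\partial_iZ_j+\partial_jZ_i)+\delta_{ij}\Sigma+\partial_i\partial_j\Sigma^{[2]} .
\end{equation}
This field is smooth for $r>0$, including on the axis $u=0$ behind the mass.
\end{proposition}

\begin{proof}
For one frequency, $Q=\phi(u)h$, where
\begin{equation}\label{eq:phi}
\phi=\frac{iM}{\omega}\left[\ln\frac uR+E_1(-i\omega u)\right],\qquad
u\phi'=\frac{iM}{\omega}\left(1-e^{i\omega u}\right)
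\end{equation}
and $E_1$ is the exponential integral. The second relation shows that $\phi$ is entire in $u$, which proves smoothness. Let $\Box=\nabla^2-\partial_t^2$. From $|\nabla u|^2=2u/r$, $\nabla^2u=2/r$ and $k\cdot\nabla u=-u/r$ we get
\begin{equation}\label{eq:boxQ}
\Box Q=\frac2r\left[(u\phi')'-i\omega u\phi'\right]h=2Uh .
\end{equation}

We first work in Lorenz gauge. On a vacuum background, a perturbation $\psi$ solves the linearized equations if
\begin{equation}\label{eq:lorenz}
\nabla^\rho\nabla_\rho\psi_{\alpha\beta}+2R_{\alpha\rho\beta\sigma}\psi^{\rho\sigma}=0,\qquad
\nabla^\alpha\psi_{\alpha\beta}=0,\qquad \psi^\alpha{}_\alpha=0 .
\end{equation}
Take components in the orthonormal coframe $(N\,dt,A\,dx^i)$. To order $M$, the connection forms are
\[
\mathcal C_{0i}=a_i\,dt,\qquad \mathcal C_{ij}=a_j\,dx^i-a_i\,dx^j ,
\]
and both are divergence free. The curvature is
\[
R_{0i0j}=-T_{ij},\qquad R_{0ijl}=0,\qquad
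R_{iljm}=-\delta_{ij}T_{lm}-\delta_{lm}T_{ij}+\delta_{im}T_{lj}+\delta_{lj}T_{im}.
\]
The scalar wave operator is $A^{-2}[\nabla^2-(1+4U)\partial_t^2]$. Writing $\psi=h+\chi$ with $\chi=O(Mh)$, the first of Eqs.~\eqref{eq:lorenz} becomes
\begin{align}
\Box\chi_{00}&=2T_{lm}h_{lm},\qquad \Box\chi_{0j}=2a_l\dot h_{jl},\nonumber\\
\Box\chi_{ij}&=4U\ddot h_{ij}+2a_l(k_i\dot h_{jl}+k_j\dot h_{il})
-2(T_{il}h_{jl}+T_{jl}h_{il})+2\delta_{ij}T_{lm}h_{lm}.\label{eq:chieq}
\end{align}
The terms in $U$, $a$ and $T$ come from the scalar operator, the connection and the curvature, respectively.

Equation~\eqref{eq:boxQ} and transversality give $\Box Z_j=2a_lh_{jl}$ and $\Box\Sigma=2T_{lm}h_{lm}$. Since $\partial_ih=-k_i\dot h$, Eqs.~\eqref{eq:chieq} are solved by
\begin{equation}\label{eq:chi}
\chi_{00}=\Sigma,\qquad \chi_{0j}=\dot Z_j,\qquad
\chi_{ij}=2\ddot Q_{ij}-\partial_iZ_j-\partial_jZ_i+\delta_{ij}\Sigma .
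\end{equation}
The trace is $-\Sigma-2\Sigma+3\Sigma=0$. The time component of the divergence is $-\dot\Sigma+\partial_j\dot Z_j=0$, with no contribution from the connection. In the spatial components the connection contributes $2a_lh_{jl}$, which cancels
\[
-\dot\chi_{0j}+\partial_i\chi_{ij}=-\Box Z_j=-2a_lh_{jl}.
\]
Hence all of Eqs.~\eqref{eq:lorenz} hold.

Finally, subtract the gauge term $\partial_\alpha\xi_\beta+\partial_\beta\xi_\alpha$ with $\xi_0=\frac12\Sigma^{[1]}$ and $\xi_j=Z_j-\frac12\partial_j\Sigma^{[2]}$. This removes $\chi_{00}$ and $\chi_{0j}$, and turns $\chi_{ij}$ into Eq.~\eqref{eq:gamma}.
\end{proof}

Only the first term of $\gamma$ involves a special function, because $\partial_uQ=M[h^{[1]}(\zeta)-h^{[1]}(t-r)]/u$ at fixed $\zeta$. Forms that are manifestly regular on the axis are
\begin{equation}\label{eq:ZS}
Z_i=M\int_0^1h_{ij}(\zeta-\sigma u)\,\hat r_j\,d\sigma,\qquad
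\Sigma=-M\hat r_i\hat r_j\int_0^1\left[\sigma\dot h_{ij}(\zeta-\sigma u)+\frac{h_{ij}(\zeta-\sigma u)}{r}\right]d\sigma .
\end{equation}

The solution has the physical boundary conditions. At large $u$ it consists of the incident wave with its Shapiro phase, $h(\zeta+2M\ln(u/R))$, and an outgoing wave. Any other such solution differs from it, at this order, by an outgoing wave of flat spacetime. Up to gauge, that difference is a sum of multipoles with $\ell\ge2$, whose curvature diverges as $r^{-5}$ or faster and which describe moments induced in the body. By Eq.~\eqref{eq:ZS}, $\chi=O(Mh/r)$ near the origin, with curvature $O(Mh/r^3)$. It therefore contains no such moment, as required for a point mass.

\subsection{Test masses, clocks and light}

A TM with momentum $q$ per unit mass has Hamiltonian $\Ham-\Lambda$, where
\begin{equation}
\Ham=N\sqrt{1+q^2/A^2},\qquad \Lambda=\tfrac12(h+\gamma)(q,v),\qquad v=\partial_q\Ham .
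\end{equation}
Let $\X=\partial_q\Ham\cdot\partial_x-\partial_x\Ham\cdot\partial_q$ generate the unperturbed motion. A photon of unit conserved energy has momentum $p=(A/N)n$, and a TM measures its energy to be $\nu=(1-p\cdot v)\,dt/d\tau$.

\begin{lemma}\label{lem:exact}
Suppose that $W(t,x,q)$ satisfies $(\partial_t+\X)W=\Lambda$. Then $\delta x=-\partial_qW$ and $\delta q=\partial_xW$ solve the perturbed equations of motion. For this motion,
\begin{equation}\label{eq:exact}
\nu_e\D=\frac12\int_e^r(h+\gamma)(n,n)\,dt+\Delta\Psi,\qquad
\Psi=-p\cdot\partial_qW+\nu\,(q\cdot\partial_qW-W),
\end{equation}
where the integral follows the unperturbed ray.
\end{lemma}

\begin{proof}
Differentiating the equation for $W$ with respect to $q$ and $x$ gives, along an unperturbed orbit,
\[
\delta\dot x=\Ham_{qq}\delta q+\Ham_{qx}\delta x-\partial_q\Lambda,\qquad
\delta\dot q=-\Ham_{xq}\delta q-\Ham_{xx}\delta x+\partial_x\Lambda .
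\]
These are the linearized Hamilton equations.

The action is minus the proper time, and the Lagrangian is perturbed by $\Lambda=dW/dt$. Varying the unperturbed action leaves only the boundary term $q\cdot\delta x$. Thus, at fixed $t$ and up to a constant, $\delta\tau=-W-q\cdot\delta x$. It follows that $\Psi=p\cdot\delta x+\nu\,\delta\tau$.

By Fermat's principle, the unperturbed travel time is stationary under changes of path. Its gradients with respect to the endpoints are $p_r$ and $-p_e$. The coordinate times of emission and reception therefore change according to
\[
\Delta(\delta t)=\Delta\big[p\cdot(v\,\delta t+\delta x)\big]+\frac12\int_e^r(h+\gamma)(n,n)\,dt .
\]
Definition~\eqref{eq:obs} gives $\delta t_r=-\delta\tau_r\,(dt/d\tau)_r$ and $\delta t_e=-(\D+\delta\tau_e)(dt/d\tau)_e$. Substitution yields Eq.~\eqref{eq:exact}.
\end{proof}

Any other perturbed motion differs from this one by an $O(h)$ change of initial conditions. Such a change selects a neighboring unperturbed orbit. It belongs to the slow orbital Doppler signal, and we do not count it in the response.

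\subsection{The response formula}

\begin{theorem}\label{thm:main}
In the model of Section~\ref{sec:2}, with $\gamma$ given by Eq.~\eqref{eq:gamma},
\begin{equation}\label{eq:main}
\boxed{\;\nu_e\D=\frac12\int_e^r(h+\gamma)(n,n)\,dt+\Delta(\Psi_1+\Psi_2+\Psi_3)+O(\eps^4Lh)\;}
\end{equation}
where
\begin{align}
\Psi_1={}&-h^{[1]}(n,v),\label{eq:P1}\\
\Psi_2={}&-(k\cdot v)\,h^{[1]}(n,v)+\tfrac12(1-\mu)\,h^{[1]}(v,v)+h^{[2]}(n,a),\label{eq:P2}\\
\Psi_3={}&-\big[(k\cdot v)^2+2U\big]h^{[1]}(n,v)+(1-\mu)(k\cdot v)\,h^{[1]}(v,v)-\gamma^{[1]}(n,v)\nonumber\\
&+2(k\cdot v)\,h^{[2]}(n,a)+2\mu\,h^{[2]}(v,a)+(k\cdot a)\,h^{[2]}(n,v)-h^{[3]}(n,Tv)-h^{[3]}(v,Tn).\label{eq:P3}
\end{align}
All quantities are evaluated on the unperturbed orbits and ray. The remainder is uniform in the source direction and as $L/R\to0$. The expansion may be differentiated with respect to $\tau_r$ to give $y$.
\end{theorem}

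\begin{proof}
\emph{Construction of $W$.} In the variables $(x,q/\eps)$, the operator $\X$ is $\eps$ times a smooth vector field with bounded derivatives, and $\Lambda=O(\eps^2)$. Since $\X$ commutes with $\partial_t$, the sum
\[
W_*=\sum_{j=0}^3(-\X)^j\Lambda^{[j+1]}
\quad\text{satisfies}\quad
(\partial_t+\X)W_*-\Lambda=-\X^4\Lambda^{[4]}=O(\eps^6).
\]
Subtracting the integral of this residual along the unperturbed flow gives an exact solution $W$. The integration time is $O(1/\eps)$, over which the flow has bounded derivatives in the scaled variables. The subtracted term is therefore $O(\eps^5)$, as is the term $j=3$. Hence
\[
W=\Lambda^{[1]}-\X\Lambda^{[2]}+\X^2\Lambda^{[3]}+O(\eps^5),
\]
and the same estimate holds for derivatives in $(t,x,q/\eps)$.

\emph{Expansion.} We have $v=q(1-3U-q^2/2)+O(\eps^5)$ and $\X=q\cdot\partial_x+a\cdot\partial_q+O(\eps^3)$. With $b=k\cdot q$, to leading order,
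\[
\X\big[\tfrac12h^{[m]}(q,q)\big]=-\tfrac12b\,h^{[m-1]}(q,q)+h^{[m]}(q,a),\qquad \X b=k\cdot a,\qquad \X a=Tq .
\]
Applying $\X$ twice gives
\begin{align}
W={}&\tfrac12\left(1+b+b^2-3U-\tfrac12q^2\right)h^{[1]}(q,q)+\tfrac12\gamma^{[1]}(q,q)-(1+2b)\,h^{[2]}(q,a)\nonumber\\
&-\tfrac12(k\cdot a)\,h^{[2]}(q,q)+h^{[3]}(a,a)+h^{[3]}(q,Tq)+O(\eps^5).
\end{align}
Now use $p=(1+2U)n+O(\eps^4)$ and $\nu=1-n\cdot v+O(\eps^2)$, and express $q$ through $v$ after differentiating. Up to $O(\eps^4)$, and with $b=k\cdot v$ to this accuracy,
\begin{align*}
\nu(q\cdot\partial_qW-W)={}&\left(\tfrac12+b-\tfrac12n\cdot v\right)h^{[1]}(v,v),\\
-p\cdot\partial_qW={}&-(1+b+b^2+2U)\,h^{[1]}(n,v)-\tfrac12(\mu+2\mu b-n\cdot v)\,h^{[1]}(v,v)-\gamma^{[1]}(n,v)\\
&+(1+2b)\,h^{[2]}(n,a)+2\mu\,h^{[2]}(v,a)+(k\cdot a)\,h^{[2]}(n,v)\\
&-h^{[3]}(n,Tv)-h^{[3]}(v,Tn).
\end{align*}
Their sum is $\Psi_1+\Psi_2+\Psi_3$.

\emph{Remainder.} The remainder in $\Psi$ is one smooth function of $(t,x,q/\eps,p)$, used at both ends of the link. It is $O(\eps^4)$ together with its derivatives, uniformly in $k$ by Proposition~\ref{prop:wave}. Because $|v_r-v_e|=O(\Omega L)$, its arguments and their rates of change differ by $O(L)$ between the two ends. The mean value theorem supplies the factor $L$, for both $\D$ and $y$.
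\end{proof}

\section{The Error Budget for Simulations}\label{sec:5}

We measure corrections against $Y=\frac12\omega L|h|$. This bounds $|y_0|$, and equals it for an optimally oriented link at long wavelengths.

\subsection{The first-order term}

Define $V=(v_r+v_e)/2$ and $w=v_r-v_e=\dot Ln+w_\perp$. Let $\bar h=(h_r+h_e)/2$, and let $\langle h\rangle$ be the mean of $h$ along the ray. At first order the ray is straight, and Eq.~\eqref{eq:main} reads
\[
\D=(1+n\cdot v_e)\frac{\Delta h^{[1]}(n,n)}{2(1-\mu)}-\Delta\big[h^{[1]}(n,v)\big],\qquad \Delta h^{[1]}=L(1-\mu)\langle h\rangle .
\]
Differentiate it using $\dot\zeta_r=1-k\cdot v_r$, $\dot\zeta_e=1-k\cdot v_e-\dot L$ and $\dot n=w_\perp/L$. The result is $y=y_0+y_1+O(\eps^2)$, with
\begin{equation}\label{eq:y1}
y_1=\big[(n-k)\cdot V-\dot L\big]y_0+(\Delta h)(n,V)+\tfrac12\dot L\,\bar h(n,n)
+(\bar h-\langle h\rangle)\Big(n,\;w_\perp+\frac{k\cdot w_\perp}{2(1-\mu)}\,n\Big).
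\end{equation}
This is a rearrangement of Eq.~(39) of Ref.~\cite{vds} in which the cancellations are explicit.

\begin{corollary}\label{cor:bound}
For every frequency, direction and polarization,
\begin{equation}\label{eq:bound}
\frac{|y_1|}{Y}\le\frac{3\sqrt3}{2}\left(|V|+\frac{|w|}{4}\right)+|\dot L|\left(1+\frac1{\omega L}\right).
\end{equation}
The coefficient of $|V|$ cannot be lowered.
\end{corollary}

\begin{proof}
Choose polarization axes $e_1,e_2$ so that $n=\mu k+se_1$, with $s=(1-\mu^2)^{1/2}$. Put $z=\omega L(1-\mu)/2$. The terms containing $V$ add up to
\[
s\left\{\tfrac12\big[(1-\mu)V_1+s\,k\cdot V\big]\Delta h_++V_2\,\Delta h_\times\right\}.
\]
We have $(1-\mu)^2+s^2\le4$ and $|\Delta h|=2|\sin z||h|$. By the Cauchy--Schwarz inequality, their modulus is at most $2s(1-\mu)|V|Y$. The maximum of $s(1-\mu)$ is $3\sqrt3/4$, at $\mu=-1/2$. Equality is approached there for $\times$ polarization, $V\parallel e_2$ and $z\to0$.

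Write $w_\perp=w_1(\mu e_1-sk)+w_2e_2$. With $h$ taken at the midpoint of the ray, the last term of Eq.~\eqref{eq:y1} is
\[
s\left(\cos z-\frac{\sin z}{z}\right)\left[-\tfrac12(1-\mu)w_1h_++w_2h_\times\right].
\]
The factor in parentheses equals $-z\int_0^1\sigma\sin(\sigma z)\,d\sigma$, whose modulus is at most $z/2$. This term is thus bounded by $\frac12s(1-\mu)|w|Y$. The two terms in $\dot L$ are bounded by $|\dot L|Y$ and $|\dot L||h|/2$.
\end{proof}

For Taiji, $|V|\simeq10^{-4}$, $|w|\lesssim2\times10^{-6}$, and $|\dot L|<5$ m/s~\cite{tdc}. Hence $|y_1|<2.7\times10^{-4}\,Y$ at all frequencies above $0.1$ mHz. The only term that grows at low frequency contributes less than $3\times10^{-6}$.

To convert this into a mismatch we must allow for the different noise levels of the TDI channels. Let $S_{\rm o}$ and $S_{\rm a}$ be the displacement spectra of the optical metrology noise and the TM acceleration noise.

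\begin{corollary}\label{cor:mm}
Consider an equilateral constellation with common velocity $V$ and identical, independent noise sources. Use the noise-weighted inner product of the three TDI channels at one frequency, summed over the two polarizations. To leading order in $V$ and $\omega L$, the mismatch between $y_0$ and $y_0+y_1$ satisfies, for every direction,
\begin{equation}\label{eq:mm}
\mathcal M\le|V|^2\left(\frac{17}{4}+\frac{S_{\rm a}}{S_{\rm o}}\right).
\end{equation}
\end{corollary}

\begin{proof}
Label the six links by their directions $\alpha=0,\pi/3,\dots,5\pi/3$ in the constellation plane. As $\omega L\to0$, the normalized $A$ and $E$ channels~\cite{prince} have link weights $\cos2\alpha/\sqrt3$ and $\sin2\alpha/\sqrt3$, and noise $S_{\rm o}+4S_{\rm a}$. The third channel has weights $\cos3\alpha/\sqrt6$ and noise $S_{\rm o}$.

Drop the common factor $i\omega L/2$. Then $y_0=h(n,n)=c_0+c_1\cos2\alpha+c_2\sin2\alpha$, whose power in $A$ and $E$ is $3(c_1^2+c_2^2)$. Let $\vartheta$ be the angle between $k$ and the normal to the plane. Summing over two unit linear polarizations gives
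\[
\sum(c_1^2+c_2^2)=\tfrac14(1+\cos^2\vartheta)^2+\cos^2\vartheta\ge\tfrac14 .
\]
In the same limit,
\[
y_1=\delta h(n,n)+\big[(n\cdot V)h(n,n)-2h(n,V)\big],\qquad
\delta h=-(k\cdot V)h+k\otimes hV+hV\otimes k .
\]
The first part is even in $n$ and enters only $A$ and $E$. For each polarization, its coefficients obey $\delta c_1^2+\delta c_2^2\le\frac12\delta h_{ij}\delta h_{ij}=|V|^2$. Its relative power is therefore at most $8|V|^2$.

The bracket is odd in $n$ and enters only the third channel, with amplitude $3(c_1V_x-c_2V_y)/\sqrt6$. Its power is at most $|V|^2/2$ times that of $y_0$. Including the noise weights,
\[
\frac{\|y_1\|^2}{\|y_0\|^2}\le|V|^2\left(8+\frac{S_{\rm o}+4S_{\rm a}}{2S_{\rm o}}\right).
\]
To leading order, the mismatch is at most half of this ratio.
\end{proof}

The design spectra of Ref.~\cite{tdc} give $S_{\rm a}/S_{\rm o}\simeq96$ at $0.1$ mHz, so $\mathcal M\lesssim1.0\times10^{-6}$. With LISA's $15\ {\rm pm}/\sqrt{\rm Hz}$ in place of Taiji's $8\ {\rm pm}/\sqrt{\rm Hz}$, the bound is $3.2\times10^{-7}$. Both are far below the value of order $10^{-4}$ in Ref.~\cite{speri}.

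The static term in Eq.~\eqref{eq:speri} is the likely cause. It produces a phase error of order $2|V|/(\omega L)\simeq4\times10^{-2}$ for LISA at $0.1$ mHz, falling as $1/\omega$. Reference~\cite{speri} reports $5.8\times10^{-2}$ and approximately this trend. This diagnosis rests on the printed kernel, as we have not examined the accompanying code.

\subsection{The higher-order terms}

\textbf{$\bullet$ Diffraction and Shapiro delay}: Uniformly in direction,
\begin{equation}\label{eq:F}
\gamma=Fh+O\!\left(\frac Mr\left[(\omega r)^{1/2}+(\omega r)^{-2}\right]|h|\right),\qquad
F=-2iM\omega\left[\ln\frac uR+E_1(-i\omega u)\right].
\end{equation}
To see this, note that $Fh=2\ddot Q$. Equation~\eqref{eq:ZS} gives $Z=Mg\,h\hat r$ and $\Sigma=M(\omega g'-g/r)h(\hat r,\hat r)$, where $g(z)=\int_0^1e^{i\sigma z}d\sigma$ is evaluated at $z=\omega u$. The function $g$ and its derivatives are $O(1/(1+z))$. Each contraction of $h$ with $\hat r$ supplies a factor of at most $d=|\hat r-k|=(2u/r)^{1/2}$. Each spatial derivative supplies either $O(\omega)$, or $O(1/r)$ with the loss of at most one factor $d$. The estimate then follows from
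\[
\frac{\omega d}{1+\omega u}\le\Big(\frac{\omega}{2r}\Big)^{1/2},\qquad \frac{\omega d^2}{1+\omega u}\le\frac2r .
\]

The factor $1+F$ is the familiar point-lens amplification at first order in $M$. For a source directly behind the Sun,
\[
F=\pi M\omega+2iM\omega(\gamma_{\rm E}+\ln\omega R),
\]
where $\gamma_{\rm E}$ is Euler's constant. For a generic direction and $\omega R\gg1$, $|F|$ is of order $2M\omega$. When $\omega R\lesssim1$, the other terms of $\gamma$ are just as important.

\textbf{$\bullet$ Tidal reaction}: Take the Newtonian limit $\omega R\to0$ of the terms of Eq.~\eqref{eq:main}, at fixed $\Omega/\omega$. Then $\Sigma\to h(x,a)$ and $\gamma_{ij}\to\partial_i\partial_j\Sigma^{[2]}$, with $h$ uniform in space. Through order $(\Omega/\omega)^3$,
\begin{align}
\D=\tfrac12Lh(n,n)+\Delta\Big[&-h^{[1]}(n,v)+\tfrac32h^{[2]}(n,a)+\tfrac12h^{[2]}(x,Tn)\nonumber\\
&-2h^{[3]}(n,Tv)-2h^{[3]}(v,Tn)-h^{[3]}_{lm}x_m\,(\partial_lT)(n,v)\Big].\label{eq:newton}
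\end{align}
For $L\ll R$, $r=R$ and $\kappa=n\cdot\hat r$, the second-order part of $y=-\dot\D$ is
\begin{equation}\label{eq:y2}
y_2=h^{[1]}(\dot n,w)+L\Omega^2\left[h^{[1]}(n,n)-6\kappa\,h^{[1]}(n,\hat r)+\tfrac32(5\kappa^2-1)\,h^{[1]}(\hat r,\hat r)\right].
\end{equation}
The bracket contracts $h^{[1]}$ with a symmetric matrix in the plane of $n$ and $\hat r$. Its trace is $(3\kappa^2-1)/2$ and its determinant in that plane is $-\frac32(1-\kappa^4)\le0$. Its extreme eigenvalues therefore differ by $\frac12(25-6\kappa^2-15\kappa^4)^{1/2}\le\frac52$, so the bracket is at most $5|h|/(2\omega)$.

For the rigid cartwheel motion of Taiji, $w=L\dot n$ and $|\dot n|\le\Omega$. Hence $|y_2|\le7(\Omega/\omega)^2Y$ in this limit. Since $\omega R\simeq0.3$ at $0.1$ mHz, the limit only indicates the size of the effect there, and an accurate value requires Eq.~\eqref{eq:main}.

\textbf{$\bullet$ Geocentric constellations}: Theorem~\ref{thm:main} allows $L\sim R$. It thus applies to TianQin in the rest frame of the Earth, when the Sun and Moon are neglected. For a face-on, corotating circular wave, Eq.~\eqref{eq:hill} of the Appendix gives
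\begin{equation}\label{eq:tq}
y/y_0=1-\tfrac32(\Omega/\omega)^2-3(\Omega/\omega)^3+\dots
\end{equation}
With an orbital period of 3.65 days, the second-order term exceeds $10^{-4}$ below about $0.4$ mHz.

\begin{table}[h]
\caption{Relative sizes of corrections to the standard response.}\label{tab:1}
\begin{ruledtabular}
\begin{tabular}{llll}
Mission & Term & Frequency & Size\\ \hline
Taiji & First order, bound~\eqref{eq:bound} & $\ge0.1$ mHz & $2.7\times10^{-4}$\\
Taiji & Tidal, Newtonian estimate~\eqref{eq:y2} & $0.1$ mHz & $7\times10^{-7}$\\
Taiji & $|F|$, source behind the Sun & $10$ mHz & $2.7\times10^{-6}$\\
Taiji & $|F|$, source behind the Sun & $1$ Hz & $5.4\times10^{-4}$\\
TianQin & Second order, Eq.~\eqref{eq:tq} & $0.1$ mHz & $1.5\times10^{-3}$\\
TianQin & Third order, Eq.~\eqref{eq:tq} & $0.1$ mHz & $1.0\times10^{-4}$\\
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{Use in a simulator}

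Equation~\eqref{eq:main} needs only the waveform and the unperturbed orbit, so the costly spacecraft dynamics of TDC II need not be repeated. To the required accuracy,
\[
\frac{dt}{d\tau}=1+U+\tfrac12v^2,\qquad \nu=\big[1-(1+2U)\,n\cdot v\big]\frac{dt}{d\tau},
\]
and the ray obeys $\dot x=(1-2U)n$ and $\dot n=2[a-(n\cdot a)n]$ between its endpoints. The resulting $y$ replaces $y_0$ in each link, and the TDI processing is unchanged. The endpoint terms of a given order must be kept together, since their partial sums need not respect the cancellation of Section~\ref{sec:3b}.

\section{Summary and Outlook}\label{sec:6}

We have obtained the single-link response of a constellation orbiting a point mass through third order in the orbital velocity. This goes three orders beyond the formula behind TDC II and two beyond Ref.~\cite{vds}. One expression covers the tidal regime, the diffraction regime and the transition between them, which lies inside Taiji's band. We have also shown that the common velocity of the spacecraft causes no $1/\omega$ enhancement of the single-link error.

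For Taiji's millihertz sources, Table~\ref{tab:1} indicates that the complete first-order response is adequate up to SNRs of order $10^5$. The new terms should therefore not be measurable for these sources. They matter more at decihertz frequencies, and for constellations whose orbital frequency is closer to the observing band.

The remainder in Eq.~\eqref{eq:main} is an asymptotic estimate whose constant depends on the band and has not been evaluated. In the real Solar System, planetary contributions can exceed Taiji's third-order terms, and the structure of the Sun modifies the scattered wave~\cite{sunplanets}. Including these effects, and implementing the response in a simulator, are the natural next steps.

\appendix
\section{Verification against three independent limits}\label{sec:app}

\textbf{$\bullet$ Scattering cross section}: At large $r$ and fixed scattering angle $\theta\neq0$, the outgoing part of $2\ddot Q$ is $2Mh(t-r)/u$, with $u=2r\sin^2(\theta/2)$. The other outgoing terms of $\gamma$ are longitudinal or pure trace. For circular polarization, TT projection along $\hat r$ keeps a fraction $\cos^8(\theta/2)+\sin^8(\theta/2)$ of the power. The differential cross section is therefore
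\[
M^2\,\frac{\cos^8(\theta/2)+\sin^8(\theta/2)}{\sin^4(\theta/2)},
\]
which is the known long-wavelength result~\cite{peters,dolan}.

\textbf{$\bullet$ Lorentz covariance}: Set $M=0$ while keeping the velocities. The right side of Eq.~\eqref{eq:main} is then the expansion through $v^3$ of
\[
\frac{\Delta\big[h^{[1]}(m,m)\big]}{2(1-\mu)},\qquad m=n-\frac{1-\mu}{1-k\cdot v}\,v .
\]
Here $m$ is the spatial part of the photon four-momentum minus the multiple of the TM four-velocity that makes it orthogonal to the GW four-vector. The result is thus covariant, and unaffected by the gauge change that restores TT form after a boost.

\textbf{$\bullet$ Circular Newtonian orbit}: Place two TMs $120^\circ$ apart on a circle of radius $R$, so that $L=\sqrt3R$. Take a face-on wave whose contraction with unit vectors at azimuths $\alpha$ and $\alpha'$ is $h_0e^{i(\alpha+\alpha'-\omega t)}$. Put $\lambda=\Omega/\omega$, $\varpi=\omega-2\Omega$ and $f_0=\frac12\omega^2Rh_0$.

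In the local inertial frame, the wave exerts the force $\frac12\ddot hx$. Write the radial and tangential displacements as $X_1\cos\varphi$ and $X_2\sin\varphi$, with $\varphi=2\alpha-\omega t$. Hill's equations become
\[
-(\varpi^2+3\Omega^2)X_1+2\Omega\varpi X_2=-f_0,\qquad
2\Omega\varpi X_1-\varpi^2X_2=f_0 .
\]
The chord changes by $\frac{\sqrt3}{2}(X_2-X_1)\cos\varphi$, with $\varphi$ taken at its midpoint. Solving gives, to all orders in $\lambda$,
\begin{equation}\label{eq:hill}
\frac{\D}{\frac12Lh(n,n)}=\frac{1}{2(1-2\lambda)^2}\left[1+\frac{(1-4\lambda)^2}{(1-\lambda)(1-3\lambda)}\right]
=1+2\lambda+\tfrac52\lambda^2+2\lambda^3+\dots
\end{equation}
The poles are the known resonances at $\omega=\Omega$, $2\Omega$ and $3\Omega$~\cite{mashhoon,geo}. Multiplication by $\varpi/\omega=1-2\lambda$ gives Eq.~\eqref{eq:tq}.

Now evaluate Eq.~\eqref{eq:newton} with $n$ at azimuth $90^\circ$ and the endpoints at $\alpha=\pm60^\circ$. In units of $Rh_0e^{-i\omega t}$, the leading term is $-\sqrt3/2$ and the bracket is
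\[
i\lambda e^{i\alpha}
+\lambda^2\left[2ie^{i\alpha}-\tfrac32\sin\alpha\,e^{2i\alpha}\right]
+i\lambda^3\left[4e^{i\alpha}+(3\cos\alpha+9i\sin\alpha)e^{2i\alpha}\right].
\]
Its endpoint difference is $-\frac{\sqrt3}{2}(2\lambda+\frac52\lambda^2+2\lambda^3)$. This agrees with Eq.~\eqref{eq:hill} at all three orders, although the two calculations use different gauges and different equations of motion.

\end{document}
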